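\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathcal N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Novikov-Shubin invariants of elementary amenable groups]
{Novikov-Shubin invariants of elementary amenable groups: positivity and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all Novikov-Shubin invariants of an infinite elementary amenable
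group without infinite locally finite subgroups are at least one. Without the
hypothesis even positivity fails, and we determine exactly in which degrees
and for which Hirsch lengths it does. We also construct a finite aspherical
complex whose third Novikov-Shubin invariant is zero.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LRS} L\"uck, Reich and Schick defined Novikov-Shubin invariants
$\alpha_p(\Gamma)$ for every discrete group $\Gamma$. They proved that
$\alpha_1(\Gamma)$ and $\alpha_2(\Gamma)$ are at least $1$ if $\Gamma$ is
elementary amenable and has no infinite locally finite subgroup
\cite[Theorem 3.9]{LRS}. They left open whether the estimate holds in all
degrees, and whether it holds for all elementary amenable groups which are not
locally finite \cite[Remarks 4.2 and 4.3]{LRS}.

Wegner \cite[Theorem 3.3]{Wegner} later treated fundamental groups of finite
aspherical complexes. In all degrees he obtained $\alpha_p\ge1$ if there is a
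non-trivial elementary amenable normal subgroup, and $\alpha_p>0$ if there is a
subnormal one. Further inheritance results are in \cite{LLMSU}. The positivity
conjecture of Lott and L\"uck \cite{LL} was disproved by Grabowski
\cite{Grabowski}, and for lattices in Sol by Kotowski and Vir\'ag \cite{KV}.
These counterexamples are particular group ring elements and do not concern the
invariants of a classifying space.

In this paper we answer both questions. The first answer is positive. Theorem
\ref{positive} in Section \ref{groups} says that $\alpha_p(\Gamma)\ge1$ for
\emph{all} $p\ge1$ as soon as $\Gamma$ has an infinite elementary amenable
subnormal subgroup without infinite locally finite subgroups. No finiteness
condition is needed. This contains the estimate quoted above and improves
Wegner's bound in the subnormal case to the optimal one.

The second answer is negative. By Theorem \ref{negative} and Corollary
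\ref{threshold} in Section \ref{infinite}, there is a finitely generated
solvable group $\Delta\rtimes\zz^2$, with $\Delta$ locally finite, for which
$\alpha_2=0$. There is even a finitely generated solvable group with
$\alpha_p=0$ for all $p\ge2$. We find the exact range: among elementary
amenable groups of Hirsch length $h$, the value $\alpha_p=0$ occurs if
$2\le p\le h$, and $\alpha_p\ge1$ always holds for the other $p$. In Section
\ref{finite} we show that, outside the amenable world, positivity fails also
for a group with a finite classifying space.

The solvable examples are diagonal products of wreath products, modelled on
those of Brieussel and Zheng \cite{BZ}. The idea of defeating positivity by
finite pieces of the regular representation with extremely small eigenvalues
is Grabowski's \cite{Grabowski}. Our task is to make such eigenvalues appear in
the homology of the group itself, where they have to survive all its relations.

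As in \cite{LRS} we work with the capacities
$c_p(\Gamma)=1/\alpha_{p+1}(\Gamma)$. Thus $\alpha_{p+1}\ge1$ means $c_p\le1$,
and $\alpha_{p+1}=0$ means $c_p=\infty$.

\section{Capacity of modules}\label{modules}

Let $\N=\N(\Gamma)$ be the group von Neumann algebra, acting on $l^2(\Gamma)$
from the left. Modules are left modules. A matrix $B$ over $\N$ with $n$
columns presents the quotient of $\N^n$ by the span of its rows, and it acts on
column vectors in $l^2(\Gamma)^n$. The module has dimension zero if and only if
this operator is injective. Its capacity is then the inverse of
\[
\liminf_{\lambda\to0^+}\frac{\ln\tr\chi_{[0,\lambda]}(|B|)}{\ln\lambda},
\]
and is the formal symbol $0^-<0$ for the trivial module. A quotient of such a
module is \emph{measurable}, and its capacity is the infimum over all such
modules mapping onto it. The capacity $c(M)$ of an arbitrary module is the
supremum over its measurable submodules. A module is \emph{cofinal-measurable}
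if all its finitely generated submodules are measurable. We use the following
facts from \cite[Lemmas 2.6, 2.11, 2.12 and Theorem 2.7]{LRS}.

\begin{theorem}\label{basic}
\begin{enumerate}
\item\label{exact} Let $0\to M_0\to M_1\to M_2\to0$ be exact. Then
$c(M_0)\le c(M_1)$. The module $M_1$ is cofinal-measurable if and only if $M_0$
and $M_2$ are, and then $c(M_2)\le c(M_1)\le c(M_0)+c(M_2)$.
\item\label{colim} We have $c(\bigoplus M_i)=\sup c(M_i)$, and
$c(\operatorname{colim}M_i)\le\liminf c(M_i)$ for directed systems. Both
constructions preserve cofinal-measurability.
\item\label{inf} If $M$ is measurable and $\pi\colon\N^n\to M$ is onto, then
$c(M)$ is the infimum of $c(\N^n/K)$ over the finitely generated
$K\subset\ker\pi$ with $\dim\N^n/K=0$.
\item\label{ind} Induction from a subgroup is exact. It sends a
cofinal-measurable module to a cofinal-measurable module of the same capacity.
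\end{enumerate}
\end{theorem}

A flat module is a directed colimit of free modules. Hence it has capacity
$0^-$, that is, it has no non-trivial measurable submodule.

We need a way to detect infinite capacity in a module $W$ which is given by
countably many generators and relations. Exhaust the generators by finite sets
$\Sigma^1\subset\Sigma^2\subset\cdots$. Let $A_l$ be a matrix whose rows are
finitely many of the relations, involving only $\Sigma^l$, such that every
relation occurs in $A_l$ for all large $l$. Fix $k$ and let $P$ be the
orthogonal projection of $l^2(\Gamma)^{\Sigma^k}$ onto $(\ker A_k)^\perp$. For
$f\in l^2(\Gamma)^{\Sigma^l}$ with $l\ge k$, we write $Pf$ for the result of
applying $P$ to the restriction of $f$ to $\Sigma^k$. Norms are $l^2$-norms or
operator norms unless marked otherwise.

\begin{lemma}\label{criterion}
Suppose that for each $l\ge k$ there are infinitely many integers $n\ge1$ for
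which one can find $b\ge2$ and $f\in(\cc\Gamma)^{\Sigma^l}$ with
\[
\|f\|_1\le b,\qquad \|Pf\|\ge b^{-1},\qquad \|A_lf\|\le b^{-n}.
\]
Then $c(W)=\infty$.
\end{lemma}

\begin{proof}
The projection $P$ is a matrix over $\N$. The rows of $A_k$ lie in the
projective module $\N^{\Sigma^k}P$ and span a submodule of full dimension. So
the image $M$ of $\N^{\Sigma^k}\to W$, $x\mapsto[xP]$, is measurable.

Assume $c(M)<\infty$. By Theorem \ref{basic}.\ref{inf} there are a matrix $B$
and $a>0$ such that the rows of $BP$ vanish in $W$, and the projection
$E_\lambda=\chi_{[0,\lambda]}(|B|)$ has trace at most $\lambda^a$ for small
$\lambda$. For some $l\ge k$ we can write $BP=CA_l$ with a matrix $C$ over $\N$,
after adding zero columns to $BP$.

The operator $E_\lambda P$ commutes with right translations. It therefore sends
each standard basis vector to a vector of norm at most
$(\tr PE_\lambda P)^{1/2}\le\lambda^{a/2}$. Hence
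\[
\|Pf\|\le\|E_\lambda Pf\|+\lambda^{-1}\|BPf\|
\le\lambda^{a/2}\|f\|_1+\lambda^{-1}\|C\|\,\|A_lf\|.
\]
Taking $\lambda=b^{-n/2}$ gives $1\le b^{2-an/4}+\|C\|\,b^{1-n/2}$. This is
false for large $n$.
\end{proof}

\begin{lemma}\label{compare}
Let $f\colon M'\to M$ be a map of finitely presented modules whose kernel and
cokernel have dimension zero and finite capacity. Then $c(M')=\infty$ if and
only if $c(M)=\infty$.
\end{lemma}

\begin{proof}
The largest submodule $\mathbf TM$ of dimension zero is finitely presented
\cite[Theorem 6.7]{Lueck} and has the same capacity as $M$. Since $\ker f$ has
dimension zero, $f^{-1}(\mathbf TM)=\mathbf TM'$. Apply Theorem
\ref{basic}.\ref{exact} to the exact sequence
$0\to\ker f\to\mathbf TM'\to\mathbf TM\to\coker f$.
\end{proof}

\section{Capacity of groups}\label{groups}

Put $c_p(\Gamma)=c(H_p(\Gamma;\N(\Gamma)))$. We call $\Gamma$
\emph{admissible} if all the modules $H_p(\Gamma;\N(\Gamma))$ are
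cofinal-measurable, and \emph{negligible} if in addition $c_p(\Gamma)\le0$ for
all $p$. The following is part of \cite[Theorem 3.7]{LRS}.

\begin{theorem}\label{known}
\begin{enumerate}
\item\label{index} Admissibility and the capacities are commensurability invariants.
\item\label{normal} If $\Lambda\lhd\Gamma$ is admissible, then so is $\Gamma$,
and $c_p(\Gamma)\le\sum_{q\le p}c_q(\Lambda)$.
\item\label{union} A directed union $\Gamma$ of admissible groups $\Gamma_i$ is
admissible, and $c_p(\Gamma)\le\liminf c_p(\Gamma_i)$.
\item\label{abelian} For $k\ge1$ the group $\zz^k$ is admissible, with $c_p=1/k$
for $p<k$ and $c_p=0^-$ for $p\ge k$.
\end{enumerate}
\end{theorem}

In particular a group with a negligible subnormal subgroup is negligible. Our
aim in this section is the next result.

\begin{theorem}\label{positive}
Suppose that $\Gamma$ has an infinite elementary amenable subnormal subgroup
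which contains no infinite locally finite subgroup. Then $\Gamma$ is admissible
and
\[
c_p(\Gamma)\le1\qquad\text{for all }p\ge0.
\]
\end{theorem}

The estimate in Theorem \ref{known}.\ref{normal} deteriorates when it is
iterated. We will show that long iterations are needed only for negligible
groups. Recall that a subgroup is \emph{commensurated} if it is commensurable
with each of its conjugates. For inheritance from commensurated subgroups
compare \cite{LLMSU}.

\begin{lemma}\label{commensurated}
If $\Gamma$ has a commensurated subgroup $A\cong\zz^k$ with $k\ge1$, then
$\Gamma$ is admissible and $c_p(\Gamma)\le\min\{1,(p+1)/k\}$.
\end{lemma}

\begin{proof}
The resolution of $\cc$ by the permutation modules $\cc[(\Gamma/A)^{s+1}]$
gives a spectral sequence converging to $H_{s+t}(\Gamma;\N)$. Its term
$E^1_{s,t}$ is a direct sum of modules $H_t(\Gamma_\sigma;\N)$, where each
stabilizer $\Gamma_\sigma$ has finite index in a conjugate of $A$. By Theorems
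\ref{basic} and \ref{known}.\ref{abelian}, this term is cofinal-measurable of
capacity $1/k$ for $t<k$, and it vanishes for $t\ge k$. So $H_p(\Gamma;\N)$ has
a filtration with at most $\min\{k,p+1\}$ non-trivial quotients, each
cofinal-measurable of capacity at most $1/k$.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $\Lambda\lhd\Gamma$ be locally virtually nilpotent of Hirsch length $h$,
where $1\le h\le\infty$. Then $\Gamma$ is admissible and
$c_p(\Gamma)\le\min\{1,(p+1)^2/\sqrt h\}$.
\end{lemma}

\begin{proof}
Consider first a finitely generated torsionfree nilpotent group of Hirsch
length $m\ge1$, and a maximal abelian normal subgroup $\zz^k$ of it. This
subgroup is its own centralizer, so the quotient is a unipotent subgroup of
$GL_k(\zz)$. Hence $m\le k+k(k-1)/2\le k^2$. By Lemma \ref{commensurated} the
group is admissible with $c_q\le(q+1)/\sqrt m$. Parts \ref{index} and
\ref{union} of Theorem \ref{known} now show that $\Lambda$ is admissible with
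$c_q(\Lambda)\le(q+1)/\sqrt h$. Part \ref{normal} gives the admissibility of
$\Gamma$ and the second bound.

It remains to prove $c_p(\Gamma)\le1$ for finite $h$. Choose a finitely
generated torsionfree nilpotent subgroup $\Lambda_0\subset\Lambda$ of Hirsch
length $h$. Together with any $\Gamma$-conjugate it generates a virtually
nilpotent group of Hirsch length $h$, in which both have finite index. So
$\Lambda_0$ is commensurated in $\Gamma$. A subgroup $\Lambda_1$ of finite index
in $\Lambda_0$ has center $\Lambda_1\cap Z(\Lambda_0)$, because roots are unique
in $\Lambda_0$. Therefore $Z(\Lambda_0)$ is commensurated too, and Lemma
\ref{commensurated} applies.
\end{proof}

Recall that every group has a largest locally nilpotent normal subgroup, its
\emph{Hirsch-Plotkin radical}. It contains all locally nilpotent subnormal
subgroups \cite[12.1.3 and 12.1.4]{Robinson}.

\begin{proposition}\label{dichotomy}
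An elementary amenable group without infinite locally finite subgroups is
virtually solvable or negligible.
\end{proposition}

\begin{proof}
By \cite[Lemma 3.1]{KLM}, the elementary amenable groups arise from the trivial
group by transfinitely repeating two operations. One passes to a group whose
finitely generated subgroups have already been obtained. The other passes to an
extension with a finitely generated virtually abelian quotient. The second
operation preserves both alternatives. So it suffices to prove the following:
if $\Lambda$ is elementary amenable without infinite locally finite subgroups,
and each finitely generated $S\subset\Lambda$ is virtually solvable or
negligible, then the same holds for $\Lambda$.

If some $S$ is not virtually solvable, then all larger ones are negligible, and
so is $\Lambda$. Assume that all $S$ are virtually solvable. Let $\tau(S)$ be
the largest locally finite normal subgroup of $S$; it is finite. Let $F(S)$ be
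the Hirsch-Plotkin radical of $\overline S=S/\tau(S)$, and let $\kappa(S)$ be
its Hirsch length. The preimage of $F(S)$ in $S$ is locally virtually
nilpotent. If for every $m$ the subgroups with $\kappa(S)\ge m$ are cofinal,
then $\Lambda$ is negligible by Lemma \ref{nilpotent} and Theorem
\ref{known}.\ref{union}.

Otherwise there are $m$ and $S_0$ with $\kappa(S)\le m$ for all $S\supset S_0$.
Fix such an $S$. The group $\overline S$ has no non-trivial locally finite
normal subgroup, so $F=F(S)$ is torsionfree. Its rational Mal'cev completion has
a Lie algebra of dimension at most $m$. Conjugation thus gives a representation
$\theta_S\colon S\to GL_m(\qq)$ whose kernel is the preimage of the centralizer
$C$ of $F$ in $\overline S$.

We claim that $C$ is abelian. The group $Z=C\cap F$ is central in $C$. If $A/Z$
is an abelian subgroup of $C/Z$ with $A\lhd\overline S$, then $A$ is nilpotent,
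so $A\subset F$ and $A=Z$. Hence the solvable radical of the virtually solvable
group $C/Z$ is trivial, and $C/Z$ is finite. By Schur's theorem $[C,C]$ is
finite. Being normal in $\overline S$, it is trivial. Thus
$[\ker\theta_S,\ker\theta_S]\subset\tau(S)$.

Choose an ultrafilter on the set of these $S$ which contains all the sets
$\{S\mid S\supset S'\}$. The $\theta_S$ define a representation
$\theta\colon\Lambda\to GL_m(K)$ over the corresponding ultrapower $K$ of
$\qq$. Any finitely many elements of $\ker\theta$ lie in one $\ker\theta_S$.
So the commutator subgroup of $\ker\theta$ is locally finite, and hence finite.
The image of $\theta$ is an amenable linear group in characteristic zero, and
is virtually solvable by \cite[Theorem 1]{Tits}. Therefore $\Lambda$ is
virtually solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\Lambda$ be the given subnormal subgroup. If it is negligible, so is
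$\Gamma$. Otherwise it has a solvable normal subgroup of finite index. Let $R$
be the last infinite term of the derived series of that subgroup. As $[R,R]$ is
finite, its centralizer in $R$ has finite index in $R$. This centralizer is
nilpotent and subnormal in $\Gamma$. It is infinite, and hence not locally
finite. So the Hirsch-Plotkin radical of $\Gamma$ has positive Hirsch length,
and Lemma \ref{nilpotent} applies.
\end{proof}

\section{Solvable groups of infinite capacity}\label{infinite}

\begin{theorem}\label{negative}
For every finitely generated group $Q$ there is a finitely generated group
$\Gamma=\Delta\rtimes Q$, with $\Delta$ locally finite and solvable of derived
length at most $4$, such that the following holds.
\begin{enumerate}
\item If $p\ge1$ and $Q$ contains $\zz^{p+1}$, then $c_p(\Gamma)=\infty$.
\item If $Q$ is finitely presented and not virtually free, then $c_1(\Gamma)=\infty$.
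\end{enumerate}
\end{theorem}

\begin{corollary}\label{threshold}
\begin{enumerate}
\item An elementary amenable group of Hirsch length $h$ satisfies $c_0\le1$,
and $c_p=0^-$ for $p\ge h$.
\item For each $h$ with $2\le h\le\infty$ there is a finitely generated solvable
group of Hirsch length $h$ with $c_p=\infty$ for all $1\le p<h$.
\item Let $Q$ be finitely presented. Some extension of a locally finite group
with quotient $Q$ has $c_1=\infty$ if and only if $Q$ is not virtually free.
\end{enumerate}
\end{corollary}

\begin{proof}
Every group has $c_0\le1$ \cite[Proposition 3.2]{LRS}. Suppose that $\cc$ has a
flat $\cc\Gamma$-resolution of length $h$. Then $H_p(\Gamma;\N)$ embeds in a
flat module for $p\ge h$, so $c_p(\Gamma)=0^-$. Locally finite groups have
homological dimension $0$ over $\cc$. The observation therefore applies with
$h=1$ to extensions of locally finite groups with virtually free quotient. It
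also applies to elementary amenable groups of finite Hirsch length $h$. Indeed,
these are virtually solvable modulo a locally finite normal subgroup \cite{HL},
and the homological dimension of a solvable group in characteristic zero is its
Hirsch length \cite{Stammbach}. The rest is Theorem \ref{negative}, where for
(2) we take $Q=\zz^h$ or $Q=\zz\wr\zz$.
\end{proof}

The proof of Theorem \ref{negative} has an algebraic and a geometric
ingredient. The algebraic one is a family of finite groups in which three fixed
spaces are linearly independent, but only barely so.

\begin{lemma}\label{finitegroups}
For each $N\ge2$ there is a group $G=\langle g_0,g_1,g_2,g_3\rangle$ of order at
most $48N^9$ and derived length at most $4$, with $g_0$ central and $g_i^6=1$,
which has the following property. Put $e_i=\frac16\sum_{j=0}^5g_i^j$. There are a
unit vector $\eta\in\cc G$ and $\mu_N>0$ with
\[
e_0\eta=0,\qquad (e_1+e_2+e_3)\eta=\mu_N^2\,\eta .
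\]
For every $m$ we have $\mu_N=O(N^{-m})$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/N}$. On $U=l^2(\zz/N)$ consider the unitaries
$(uv)_j=v_{j+1}$ and $(zv)_j=\zeta^jv_j$. The group $H=\langle u,z,-1\rangle$ has
order at most $2N^3$ and nilpotency class at most $2$. The operator $T=u+z-1$ is
given by
\[
(Tv)_j=v_{j+1}-(1-\zeta^j)v_j .
\]
It is injective, since $Tv=0$ forces $v_1=0$ and then $v=0$. Define $v$ by
$v_1=1$ and $v_{j+1}=(1-\zeta^j)v_j$ for $1\le j<N$. Then $\|Tv\|=1$ and
$v_N=\prod_{j=1}^{N-1}(1-\zeta^j)=N$. So for $1\le m<N$
\[
\|v\|\ge|v_{N-m}|=\frac{N}{\prod_{j=1}^m|1-\zeta^{-j}|}
\ge\frac{N^{m+1}}{(2\pi)^m\,m!}.
\]

On $V=U^3$ put $g_0=-1$ and
\begin{gather*}
g_1(a,b,c)=(b,c,a),\qquad g_2(a,b,c)=(ub,u^{-1}a,-c),\\
g_3(a,b,c)=(zc,-b,z^{-1}a).
\end{gather*}
These are monomial matrices over $H$. Hence $G$ embeds in $H^3\rtimes S_3$,
which gives the bounds on its order and derived length. The fixed spaces of
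$g_1$, $g_2$ and $g_3$ are
\[
V_1=\{(a,a,a)\},\qquad V_2=\{(ub,b,0)\},\qquad V_3=\{(zc,0,c)\}.
\]
Let $\Phi\colon V_1\oplus V_2\oplus V_3\to V$ be the sum map. We have
\[
-(a,a,a)+(ub,b,0)+(zc,0,c)=(ub+zc-a,\;b-a,\;c-a).
\]
So $\Phi$ is injective because $T$ is, and it is bijective for dimension
reasons. Taking $a=b=c=v$ shows that its least singular value $\mu_N$ is at
most $1/\|v\|$. Now $\Phi\Phi^*=e_1+e_2+e_3$ has the eigenvalue $\mu_N^2$ on
some irreducible summand of $V$. Embed this summand in $\cc G$.
\end{proof}

We turn to the geometric ingredient. Give $Q$ a left invariant word metric
$d_Q$. A \emph{$p$-simplex} is a tuple $\sigma=(\sigma_0,\dots,\sigma_p)$ of
elements of $Q$, with the usual boundary. Let $X^r$ be the complex of simplices
of diameter at most $r$. For a chain or cochain $\phi$, let $|\phi|\subset Q$ be
the set of first vertices $\sigma_0$ of the simplices in its support.

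\begin{definition}\label{linking}
Let $p\ge1$. The group $Q$ has \emph{property $(L_p)$} if there is an integer
$k\ge1$ such that for every integer $r\ge k$ one can find a real $p$-cycle
$\gamma$, which bounds in $X^k$, and finitely supported real $p$-cochains
$\phi_1,\phi_2,\phi_3$ on $X^r$ satisfying:
\begin{enumerate}
\item $d\phi_1=d\phi_2=d\phi_3$;
\item $\phi_1(\gamma)=\phi_2(\gamma)=\phi_3(\gamma)=1$;
\item\label{far} no point of $|\gamma|$ lies within distance $3r$ of two of the
sets $|\phi_i|$.
\end{enumerate}
\end{definition}

For $Q=\zz^2$ one should picture a large circle $\gamma$. The $\phi_i$ are dual
to three arcs which join its center to one point outside, and which cross
$\gamma$ far from each other.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item If $p\ge1$ and $Q$ contains $\zz^{p+1}$, then $Q$ has $(L_p)$.
\item If $Q$ is finitely presented and not virtually free, then $Q$ has $(L_1)$.
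\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we put
\[
\phi_i=\chi\,\omega_1+d(\chi\,\nu_i),
\]
where $\omega_i=\omega_1+d\nu_i$ are suitable cochains, and $\chi$ is the
characteristic function of a finite set, evaluated at the first vertex. Then
the $\phi_i$ are finitely supported and have the same coboundary. Moreover,
$\phi_i=\omega_i$ on each simplex whose vertices all lie in that finite set.

(1) Let $k$ be the $d_Q$-diameter of $\{0,1\}^{p+1}\subset\zz^{p+1}$. Let $\gamma$
be the boundary of the cube $[-R,R]^{p+1}$ with its standard ordered
triangulation, and let $Y\subset Q$ be the set of its vertices. Choose a
nearest point map $\pi$ from the $5r$-neighbourhood of $Y$ to $Y$. Balls in $Q$
are finite. So there is $\varrho$, independent of $R$, such that $\pi(q)$ and
$\pi(q')$ have Euclidean distance at most $\varrho$ whenever $d_Q(q,q')\le4r$.

Choose three $p$-forms on $S^p$ with integral $1$ and disjoint supports. They
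are cohomologous. Pull them, and primitives of their differences, back to
$\rr^{p+1}\setminus\{0\}$ radially. For $R>\varrho$ we can integrate these forms
over the affine simplices $\pi(\sigma)$. By Stokes' theorem this gives cochains
$\omega_i=\omega_1+d\nu_i$ on the part of $X^r$ within distance $5r$ of $Y$. Let
$\chi$ belong to the $4r$-neighbourhood of $Y$.

Then $\phi_i=\omega_i$ on the simplices whose first vertex is within $3r$ of
$Y$. In particular $\phi_i(\gamma)=1$. If $y\in Y$ is within $3r$ of $|\phi_i|$,
then the Euclidean $\varrho$-ball about $y$ meets the support of the $i$-th form.
These supports are cones over disjoint compact sets, so condition (\ref{far})
holds for large $R$.

(2) Choose $k$ with $H_1(X^k)=0$. The Cayley graph of $Q$ is not
quasi-isometric to a tree; see for instance \cite{Antolin}. By Manning's
bottleneck criterion \cite[Theorem 4.6]{Manning}, it contains geodesics whose
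endpoints are joined by paths avoiding arbitrarily large balls about the
midpoint. Put $D=100r$. We obtain a closed edge path $\gamma$ which runs through
a geodesic segment $y_{-D},\dots,y_D$ and whose other vertices have distance at
least $D$ from $y_0$.

The function $t(q)=d_Q(q,y_{-D})-D$ is $1$-Lipschitz, and $t(y_j)=j$. Let
$t_i=10(i-2)r$, and let $\psi_i$ be the characteristic function of $\{t>t_i\}$.
Put $\omega_i=d\psi_i$ and $\nu_i=\psi_i-\psi_1$, and let $\chi$ belong to the
$50r$-ball about $y_0$.

Let $\sigma$ be an edge of $X^r$ whose first vertex is within $3r$ of a vertex
$y$ of $\gamma$. If $y=y_j$ with $|j|\le40r$, then
$\phi_i(\sigma)=d\psi_i(\sigma)$, and this vanishes unless $|j-t_i|\le4r$. If
$y=y_j$ with $|j|>40r$, then all the $\psi_i$ take one and the same value on
both vertices of $\sigma$, so $\phi_i(\sigma)=0$. For the other $y$ the function
$\chi$ vanishes on both vertices. This proves condition (\ref{far}). It also
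shows that only the edge $(y_{t_i},y_{t_i+1})$ contributes to $\phi_i(\gamma)$,
and it contributes $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
We construct $\Gamma$ such that $c_p(\Gamma)=\infty$ for every $p$ for which $Q$
has $(L_p)$. We may assume that $Q$ is infinite and that there is such a $p$.
Choose a sequence $p_1,p_2,\dots$ which runs through each of these $p$
infinitely often.

\smallskip\noindent
\emph{Step 1: The group.}
At stage $n$ we choose data for $(L_{p_n})$ as in Definition \ref{linking}, with
a parameter $r=r_n\ge n$. We require $r_n\ge\diam B_m$ for all $m<n$, where the
$B_m$ are as follows. The set $B_n\subset Q$ is a finite set which contains
$|\gamma|$, the $r$-neighbourhoods of the three sets $|\phi_i|$, and some point
outside these neighbourhoods. Suppressing the index $n$, put
\begin{align*}
Y_i&=\{y\in|\gamma|\;:\;d_Q(y,|\phi_i|)\le r\}\qquad(i=1,2,3),\\
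Y_0&=\{y\in B_n\;:\;d_Q(y,|\phi_i|)>r\text{ for }i=1,2,3\}.
\end{align*}
These four sets are non-empty and disjoint, and they cover $|\gamma|$. By
condition (\ref{far}), the sets $Y_1,Y_2,Y_3$ have mutual distance greater than
$2r$. We complete stage $n$ by choosing a group $G_n$ from Lemma
\ref{finitegroups}. Its parameter $N_n$ will be specified in Step 2.

Let $Q$ act on $\Pi=\prod_n\bigoplus_QG_n$ by left translation. For
$0\le i\le3$ let $s_i\in\Pi$ be the element whose $n$-th component is $g_i$ on
$Y_i^{-1}$ and $1$ elsewhere. Put $s_{i,x}=xs_ix^{-1}$ for $x\in Q$. Let
$\Delta\subset\Pi$ be generated by all the $s_{i,x}$, and let
$\Gamma=\Delta\rtimes Q$. Then $\Gamma$ is finitely generated, and $\Delta$ has
derived length at most $4$. Evaluating the $n$-th component at $1\in Q$ is a
homomorphism $\rho_n\colon\Delta\to G_n$ with
\[
\rho_n(s_{i,x})=\begin{cases}g_i&\text{if }x\in Y_i,\\1&\text{otherwise.}\end{cases}
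\]

\smallskip\noindent
\emph{Step 2: Finite subgroups.}
For finite $B\subset Q$ let $\Delta_B$ be generated by the $s_{i,x}$ with
$x\in B$. The $m$-th components of $s_{i,x}$ and $s_{j,x'}$ commute if $i=j$ or
if one of $i,j$ is $0$. In the other cases their supports $xY_i^{-1}$ and
$x'Y_j^{-1}$ are disjoint when $d_Q(x,x')\le2r_m$. Indeed,
$xy^{-1}=x'y'^{-1}$ implies $d_Q(y,y')=d_Q(x,x')$.

Hence the image of $\Delta_B$ in the product of all factors with
$r_m\ge\diam B$ is abelian, of order at most $6^{4|B|}$. Its image in any single
factor $m$ is supported on $BB_m^{-1}$. So $\Delta_B$ is finite, and $\Delta$ is
locally finite. In particular
\[
|\Delta_{B_n}|\le6^{4|B_n|}\prod_{m\le n}|G_m|^{|B_n||B_m|}\le K_nN_n^{K_n}
\]
for a constant $K_n\ge2$ which depends neither on $N_n$ nor on the later
stages. We enlarge $K_n$ so that it also bounds $\|\gamma\|$, $\|d\phi_1\|$ and
$\sum_i\|\phi_i\|_1$. Put $b_n=K_n^2N_n^{K_n}$. By Lemma \ref{finitegroups} we can
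choose $N_n$ so large that
\[
\mu_{N_n}\le b_n^{-n-1}.
\]
This completes the inductive construction.

\smallskip\noindent
\emph{Step 3: A presentation.}
Fix $p$ and the constant $k$ of $(L_p)$. The chain complex $C_*$ of all
simplices in $Q$ resolves the trivial $\cc\Gamma$-module. Its terms are sums of
copies of $\cc[\Gamma/\Delta]$, which is flat because $\Delta$ is locally finite.
Let $W$ be the cokernel of the $(p+1)$-th differential of
$\N\otimes_{\cc\Gamma}C_*$. There is an exact sequence
\[
0\to H_p(\Gamma;\N)\to W\to\N\otimes_{\cc\Gamma}C_{p-1}
\]
whose last term is flat. So every measurable submodule of $W$ lies in
$H_p(\Gamma;\N)$, and it suffices to prove $c(W)=\infty$.

The module $W$ is generated by the $p$-simplices $\sigma$ with $\sigma_0=1$. The
relations are the elements $(s_{i,x}-1)\sigma$, and the boundaries of the
$(p+1)$-simplices with first vertex $1$, written with coefficients in $\cc Q$.
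Let $\Sigma^l$ consist of the generators in $X^l$. Let $A_l$ consist of the
relations which come from simplices in $X^l$ and from $x$ with $d_Q(1,x)\le l$.

To a square summable $p$-cochain $F$ on $X^l$ with values in $l^2(\Delta)$ we
assign the vector $f\in l^2(\Gamma)^{\Sigma^l}$ given by
\[
f(\sigma)=\sum_{q\in Q}q\cdot F(q^{-1}\sigma).
\]
Since $l^2(\Gamma)=\bigoplus_q q\cdot l^2(\Delta)$, this is a unitary
identification, and it preserves $l^1$-norms. Because
$s_{i,x}\,q=q\,s_{i,q^{-1}x}$, the vector $A_lF$ consists of the coboundary $dF$
on $X^l$ together with the vectors
\[
(s_{i,y}-1)F(\sigma)\qquad\text{for }\sigma\in X^l\text{ and }d_Q(y,\sigma_0)\le l.
\]

\smallskip\noindent
\emph{Step 4: Test cochains.}
Let $l\ge k$, and take any $n\ge l$ with $p_n=p$. We use the data of stage $n$
and write $\mu=\mu_{N_n}$. The map $\rho_n\colon\Delta_{B_n}\to G_n$ is onto.
Pulling back and rescaling embeds $\cc G_n$ isometrically and
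$\Delta_{B_n}$-equivariantly in $\cc\Delta_{B_n}\subset l^2(\Delta)$. In this way
we regard $\eta$ and $w_i=\mu^{-1}e_i\eta$ as elements of $l^2(\Delta)$. They
satisfy
\[
w_0=0,\qquad w_1+w_2+w_3=\mu\eta,\qquad \|w_1\|^2+\|w_2\|^2+\|w_3\|^2=1.
\]
Let $F$ be the restriction to $X^l$ of $\phi_1w_1+\phi_2w_2+\phi_3w_3$. We check
the three conditions of Lemma \ref{criterion} with $b=b_n$.

First, $\|F\|_1\le K_n|\Delta_{B_n}|^{1/2}\le b_n$.

Secondly, suppose that $\phi_j(\sigma)\ne0$ and $d_Q(y,\sigma_0)\le l$. As
$l\le r_n$, the point $y$ lies in $B_n$ and in no $Y_i$ with $i\ne j$. So
$\rho_n(s_{i,y})$ is $1$ or $g_j$ for every $i$, and $s_{i,y}$ fixes $w_j$.
Hence all the vectors $(s_{i,y}-1)F(\sigma)$ in $A_lF$ vanish. Since the
$d\phi_i$ agree, $dF=\mu\,(d\phi_1)\,\eta$. Therefore
$\|A_lF\|\le\mu K_n\le b_n^{-n}$.

Thirdly, write $\gamma=\sum\gamma_\sigma\sigma$. For $\gamma_\sigma\neq0$ define
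$i(\sigma)\in\{0,1,2,3\}$ by $\sigma_0\in Y_{i(\sigma)}$. Consider the cochain
$\Psi(\sigma)=\gamma_\sigma w_{i(\sigma)}$ on $X^k$. It has norm at most
$\|\gamma\|\le K_n$. Let $Z\in\ker A_k$. Then $Z(\sigma)$ is fixed by
$s_{i(\sigma),\sigma_0}$. Averaging over the powers of this element sends $\eta$
to $\mu w_{i(\sigma)}$. Hence
$\langle Z(\sigma),\eta\rangle=\mu\langle Z(\sigma),w_{i(\sigma)}\rangle$. Since
$Z$ is a cocycle and $\gamma$ bounds in $X^k$, we get
\[
\mu\langle Z,\Psi\rangle=\langle Z(\gamma),\eta\rangle=0.
\]
Thus $\Psi\in(\ker A_k)^\perp$. If $\gamma_\sigma$ and $\phi_j(\sigma)$ are both
non-zero, then $i(\sigma)=j$. Consequently
\[
\langle PF,\Psi\rangle=\langle F,\Psi\rangle
=\sum_{j=1}^3\phi_j(\gamma)\|w_j\|^2=1,
\]
and $\|PF\|\ge K_n^{-1}\ge b_n^{-1}$.

Lemma \ref{criterion} now gives $c(W)=\infty$. Together with Lemma
\ref{geometry} this proves Theorem \ref{negative}.
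\end{proof}

\section{Finite classifying spaces}\label{finite}

For non-amenable groups one can have infinite capacity together with the
strongest finiteness condition. We transport the example of Kotowski and
Vir\'ag into a classifying space. The comparison between a flag complex and its
right-angled Artin group which we use goes back to Davis and Leary \cite{DL};
see also \cite{FHL}.

\begin{theorem}\label{aspherical}
There is a finite aspherical $CW$-complex of dimension $3$ whose universal
covering has $\alpha_3=0$.
\end{theorem}

\begin{proof}
By \cite[Section 4.2]{KV} there are a group $G=\zz^2\rtimes\zz$ and an element
$T\in\zz G$ with Novikov-Shubin invariant zero. So $\N(G)/\N(G)T$ has infinite
capacity. Take a wedge of circles corresponding to generators of $G$, and one
more circle $a$ corresponding to $1\in G$. Attach a $2$-cell along a product of
conjugates of $a^{\pm1}$ such that its boundary in the $G$-covering is
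$T\widetilde a$. Replace the result by a homotopy equivalent finite flag
complex of dimension $2$, and let $L$ be its $G$-covering. Then $L$ is a flag
complex, and $\N(G)/\N(G)T$ is a direct summand of $H_1^G(L;\N(G))$.

Let $A_L$ be the right-angled Artin group of $L$, and let $\Gamma=A_L\rtimes G$.
This group acts on the universal covering $X$ of the Salvetti complex of $A_L$,
which is contractible. The vertex set $X^0$ is $\Gamma/G$. The $(j+1)$-cells are
permuted freely, with one orbit for each $G$-orbit of $j$-simplices of $L$. So
a model for $B\Gamma$ arises from the $3$-manifold $BG$ by attaching finitely
many cells of dimension at most $3$.

Put $D_j=\N\otimes_{\cc G}C_j(L)$ and
$D'_j=\N\otimes_{\cc\Gamma}C_{j+1}(X,X^0)$, where $\N=\N(\Gamma)$. These are the
same free modules, with the differentials
\[
\partial\sigma=\sum_{v\in\sigma}\pm(\sigma\setminus v),\qquad
\partial'\sigma=\sum_{v\in\sigma}\pm(v-1)(\sigma\setminus v).
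\]
The vertices of a simplex commute in $A_L$. Hence
$\sigma\mapsto\prod_{v\in\sigma}(v-1)\,\sigma$ defines a chain map $D'_*\to D_*$.
Each $v$ has infinite order, so $v-1$ is not a zero divisor in $\N$, and
$\N/\N(v-1)$ has dimension zero and capacity $1$. The chain map is therefore
injective, and its cokernel consists of finitely presented modules of dimension
zero and capacity at most $3$.

We have $c(H_1(D))=\infty$ by Theorem \ref{basic}.\ref{ind}. The long exact
homology sequence and Lemma \ref{compare} give $c(H_1(D'))=\infty$. Finally
consider the exact sequence
\[
H_2(G;\N)\to H_2(\Gamma;\N)\to H_1(D')\to H_1(G;\N).
\]
Its outer terms have dimension zero and capacity at most $1$ by Lemma
\ref{commensurated}. Lemma \ref{compare} yields $c_2(\Gamma)=\infty$.
\end{proof}

\section{Final Remarks}

\begin{remark}
The bound in Theorem \ref{positive} is attained in every degree. Let $F$ be free
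of rank $2$. Its $L^2$-chain complex is homotopy equivalent to a non-trivial
projective module in degree $1$. Hence $c_p(\zz\times F^p)=c_0(\zz)=1$.
\end{remark}

\begin{remark}
Proposition \ref{dichotomy} gives more than Theorem \ref{positive} for groups
which are not virtually solvable. If such a group is elementary amenable
without infinite locally finite subgroups, then it is negligible. The same is
true of every group in which it is subnormal.
\end{remark}

\begin{remark}
The construction in Section \ref{infinite} relies on infinitely many relations,
and Theorem \ref{aspherical} concerns $\alpha_3$. We do not know whether a
finitely presented group, elementary amenable or not, can have $\alpha_2=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Antolin} Y.~Antol\'{\i}n, \emph{On Cayley graphs of virtually free groups},
Groups Complex. Cryptol. \textbf{3} (2011), 301--327.

\bibitem{BZ} J.~Brieussel and T.~Zheng, \emph{Speed of random walks, isoperimetry and
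compression of finitely generated groups}, Ann. of Math. \textbf{193} (2021), 1--105.

\bibitem{DL} M.~W.~Davis and I.~J.~Leary, \emph{The $l^2$-cohomology of Artin groups},
J. London Math. Soc. \textbf{68} (2003), 493--510.

\bibitem{FHL} S.~P.~Fisher, S.~Hughes and I.~J.~Leary, \emph{Homological growth of Artin
kernels in positive characteristic}, Math. Ann. \textbf{389} (2024).

\bibitem{Grabowski} \L.~Grabowski, \emph{Group ring elements with large spectral density},
Math. Ann. \textbf{363} (2015); arXiv:1409.3212.

\bibitem{HL} J.~A.~Hillman and P.~A.~Linnell, \emph{Elementary amenable groups of finite
Hirsch length are locally-finite by virtually-solvable}, J. Austral. Math. Soc. Ser. A
\textbf{52} (1992), 237--241.

\bibitem{KV} M.~Kotowski and B.~Vir\'ag, \emph{Dyson's spike for random Schroedinger
operators and Novikov-Shubin invariants of groups}, Comm. Math. Phys. \textbf{352} (2017);
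arXiv:1602.06626.

\bibitem{KLM} P.~H.~Kropholler, P.~A.~Linnell and J.~A.~Moody, \emph{Applications of a new
$K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. \textbf{104} (1988),
675--684.

\bibitem{LLMSU} K.~Li, C.~L\"oh, M.~Moraschini, R.~Sauer and M.~Uschold, \emph{The algebraic
cheap rebuilding property}, arXiv:2409.05774.

\bibitem{LL} J.~Lott and W.~L\"uck, \emph{$L^2$-topological invariants of $3$-manifolds},
Invent. Math. \textbf{120} (1995), 15--60.

\bibitem{Lueck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and
$K$-theory}, Springer, 2002.

\bibitem{LRS} W.~L\"uck, H.~Reich and T.~Schick, \emph{Novikov-Shubin invariants for arbitrary
group actions and their positivity}, Contemp. Math. \textbf{231} (1999), 159--176;
arXiv:math/9809011.

\bibitem{Manning} J.~F.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. \textbf{9}
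(2005), 1147--1185.

\bibitem{Robinson} D.~J.~S.~Robinson, \emph{A course in the theory of groups}, second edition,
Springer, 1996.

\bibitem{Stammbach} U.~Stammbach, \emph{On the weak homological dimension of the group algebra
of solvable groups}, J. London Math. Soc. \textbf{2} (1970), 567--570.

\bibitem{Tits} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972),
250--270.

\bibitem{Wegner} C.~Wegner, \emph{$L^2$-invariants of finite aspherical CW-complexes},
Manuscripta Math. \textbf{128} (2009); arXiv:0805.4150.

\end{thebibliography}

\end{document}
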